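# A short proof of the conformal packing bounds in central charges 8 and 24

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höhn proved that the minimal dual conformal weight of a unitary strongly rational vertex operator algebra is at most 1 in central charge 8 and at most 2 in central charge 24. He also proved that equality forces self-duality and determines the character. His proof uses magic functions of Viazovska type. We give a short proof using only $3\times3$ Wronskians and the maximum principle. It also shows that the bounds drop to $3/4$ and $7/4$ for algebras that are not self-dual.

## 1. Introduction

A vertex operator algebra $V$ is *strongly rational* if it is simple, of CFT type, rational, $C_2$-cofinite and self-contragredient. Let $c$ be its central charge. Let $M^0=V,M^1,\dots,M^n$ be its irreducible modules, with lowest weights $h_0=0,h_1,\dots,h_n$. We call $V$ *self-dual* (or holomorphic) if $n=0$.

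The *minimal dual conformal weight* $\mu_V^*$ is the smallest weight of a Virasoro highest weight vector in $M^0\oplus\dots\oplus M^n$ that is not a multiple of the vacuum $\mathbf 1$. It is $\infty$ if there is no such vector. The main theorem of [H2] is the following.

**Theorem 1** (Höhn [H2, Theorem 6.9]). *Let $V$ be a unitary strongly rational vertex operator algebra. Then $\mu_V^*\le1$ if $c=8$, and $\mu_V^*\le 2$ if $c=24$. If equality holds, then $V$ is self-dual and its character is $j^{1/3}$ or $j-744$, respectively.*

The bounds are attained by the $E_8$ algebra at level one and by the moonshine module. In [H2], "unitary" means that every $M^a$ is a completely reducible Virasoro module and that $h_a>0$ for $a\ge1$. Our proof does not use this hypothesis.

### Previous work

The self-dual case goes back to [H1]. To my knowledge, the only previous proof of the general case is the one in [H2]. It adapts the methods of Viazovska [V], Cohn–Kumar–Miller–Radchenko–Viazovska [CKMRV] and Hartman–Mazáč–Rastelli [HMR].

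That proof builds a linear functional from "magic" rational functions of the modular $\lambda$-function, and finds its sign by a contour deformation. It applies the functional term by term to $\chi_V(\tau)+\chi_V(-1/\tau)$, whose coefficients are nonnegative by positivity of quantum dimensions. The termwise application is justified by the congruence subgroup theorem, Rademacher-type coefficient bounds and Bessel function estimates.

### What is new

Our proof needs none of these ingredients. It consists of one lemma, applied twice, and it proves a stronger statement.

**Theorem 2.** *Let $V$ be strongly rational with $c\in\{8,24\}$, and put*

$$
J=j^{1/3}\quad(c=8),\qquad\qquad J=j-744+\dim V_1\quad(c=24).
$$

*If $h_a>\frac{c}{16}+\frac14$ for every $a\geq 1$, then $V$ is self-dual and its character is $J$.*

In particular, if $V$ is not self-dual, then $\mu_V^*\le 3/4$ for $c=8$ and $\mu_V^*\le 7/4$ for $c=24$.

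Wronskians of characters are a standard tool; see Mathur–Mukhi–Sen [MMS] and Mason [M]. One usually takes the Wronskian of a basis of the whole space of characters. The resulting bound on the weights deteriorates as the dimension of that space grows. We instead adjoin $J$ to the characters and take all the $3\times3$ Wronskians at once. They form a vector of modular weight 6, however many modules there are. The classical maximum principle argument for the vanishing of modular forms then applies to this vector.

## 2. Standard facts

Let $\mathbb H$ be the upper half-plane, and write $q^s=e^{2\pi i s\tau}$ for $\tau\in\mathbb H$. The maps $S\tau=-1/\tau$ and $T\tau=\tau+1$ generate $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ and satisfy $S^2=(ST)^3=1$. All $O$-estimates refer to $\operatorname{Im}\tau\to\infty$ in the standard fundamental domain. Primes denote $d/d\tau$.

We use the following classical functions.

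- The function $\eta=q^{1/24}\prod_{m\ge1}(1-q^m)$ has no zeros on $\mathbb H$. It satisfies $|\gamma'|\,|\eta\circ\gamma|^4=|\eta|^4$ for $\gamma=S,T$.
- The function $j=q^{-1}+744+196884q+\cdots$ is holomorphic on $\mathbb H$ and $\Gamma$-invariant.
- The function $j^{1/3}=E_4/\eta^8=q^{-1/3}(1+248q+\cdots)$ is holomorphic on $\mathbb H$. It is fixed by $S$ and multiplied by $e^{-2\pi i/3}$ under $T$.

Call a holomorphic map $F:\mathbb H\to\mathbb C^N$ a *unitary modular vector* if there are unitary matrices $A_S,A_T$ with

$$
F\circ S=A_SF,\qquad F\circ T=A_TF .
$$

The components of $F$ need not be linearly independent.

For strongly rational $V$, the numbers $c$ and $h_a$ are rational [DLM]. The characters are

$$
\chi_a=q^{h_a-c/24}\sum_{m\ge0}\dim M^a_{h_a+m}\,q^m\qquad(0\le a\le n).
$$

We use their modular invariance in the following form, valid in every central charge.

> **(M)** The characters converge on $\mathbb H$, and $X=(\chi_0,\dots,\chi_n)^t$ is a unitary modular vector.

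Convergence and the existence of the matrix $A_S$ are Zhu's theorem [Z]. Unitarity of $A_S$ is proved in [DLN, §3]. The matrix $A_T$ is diagonal, with entries $e^{2\pi i(h_a-c/24)}$.

*Remark.* Statement (M) needs nothing beyond the results of Zhu and Huang already used in [H2]. It suffices to know that Zhu's matrix $A_S$ is symmetric [Hu]. Let $E$ be the complex span of the real vectors $X(iy)$, $y>0$. By the identity theorem, $E$ contains every value of $X$. The matrix $A_S$ interchanges $X(iy)$ and $X(i/y)$, so $A_S^tA_S=A_S^2$ is the identity on $E$. Hence $A_S$ preserves the inner products of these real vectors and is unitary on $E$. Redefining it as the identity on $E^\perp$ gives (M).

## 3. The proof

**Lemma.** *Let $F$ be a unitary modular vector, let $r\geq1$, and put*

$$
W=F\wedge F'\wedge\dots\wedge F^{(r-1)} .
$$

*If $W=O(|q|^s)$ for some $s>r(r-1)/12$, then the components of $F$ span a space of dimension less than $r$.*

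*Proof.* Let $\gamma\in\{S,T\}$. By the chain rule, $A_\gamma F^{(m)}=(F\circ\gamma)^{(m)}$ equals $(\gamma')^m\,F^{(m)}\circ\gamma$ plus a combination of the vectors $F^{(l)}\circ\gamma$ with $l<m$. Taking the wedge product over $0\le m<r$ gives

$$
(\Lambda^rA_\gamma)\,W=(\gamma')^{r(r-1)/2}\;W\circ\gamma .
$$

The matrix $\Lambda^rA_\gamma$ is unitary. Therefore the holomorphic map $H=W/\eta^{2r(r-1)}$ has $\Gamma$-invariant norm.

By hypothesis, $\|H\|=O(|q|^{s-r(r-1)/12})$ tends to $0$ at the cusp of the fundamental domain. So $\|H\|$ attains its maximum over $\mathbb H$ at some point $\tau_0$. By Cauchy–Schwarz, the holomorphic function $\tau\mapsto\langle H(\tau),H(\tau_0)\rangle$ has maximal modulus at $\tau_0$, so it is constant. It tends to $0$ at the cusp, so $\|H(\tau_0)\|^2=0$. Hence $W=0$.

The coordinates of $W$ are the Wronskians of the $r$-tuples of components of $F$. Holomorphic functions on a connected domain whose Wronskian vanishes identically are linearly dependent. Thus any $r$ components of $F$ are linearly dependent. ∎

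### Proof of Theorem 2

Put $f_0=\chi_0-J$ and $f_a=\chi_a$ for $a\ge1$. Since the character of a nonzero module is nonzero, it suffices to show that all the $f_a$ vanish. Let

$$
h=\min\Big(\frac c{16}+\frac12,\;h_1,\dots,h_n\Big)>\frac c{16}+\frac14 .
$$

By the choice of $J$, we have $f_0=O(|q|^{2/3})$ for $c=8$ and $f_0=O(|q|)$ for $c=24$. In both cases, therefore,

$$
J=O(|q|^{-c/24}),\qquad f_a=O(|q|^{h-c/24})\quad(0\le a\le n).\tag{1}
$$

Differentiating the $q$-series shows that all derivatives satisfy the same estimates.

**Step 1. The span $U$ of $J,\chi_0,\dots,\chi_n$ has dimension at most 2.**

By (M) and the transformation laws of $J$, the vector $F=(J,\chi_0,\dots,\chi_n)^t$ is a unitary modular vector. Write

$$
F=Jv+f,\qquad v=(1,1,0,\dots,0)^t,\qquad f=(0,f_0,\dots,f_n)^t .
$$

Since $v\wedge v=0$, each nonzero term in the expansion of $F\wedge F'\wedge F''$ contains at least two of $f,f',f''$. By (1),

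$$
F\wedge F'\wedge F''=O(|q|^{2h-c/8}).
$$

As $2h-c/8>1/2$, the Lemma with $r=3$ gives $\dim U\le2$.

**Step 2. On $U$ we have $S=T^{-3}$.**

Here $S$ and $T$ act on $U$ by substitution. The surjection $\pi:\mathbb C^{n+2}\to U$, $w\mapsto w^tF$, satisfies $\pi(w)\circ\gamma=\pi(A_\gamma^tw)$, where the $A_\gamma$ are the unitary matrices belonging to $F$. Identifying $U$ with $(\ker\pi)^\perp$ therefore gives an inner product on $U$ for which $S$ and $T$ are unitary.

Both operators preserve the line $\mathbb CJ$. They therefore preserve its orthogonal complement, which has dimension at most 1. So they are simultaneously diagonal, and they commute. It follows that $1=(ST)^3=S^3T^3=ST^3$ on $U$.

**Step 3. Every $f_a$ vanishes.**

The $q$-expansion shows that $f_a\circ T=\zeta_af_a$, where $\zeta_a=e^{2\pi i(h_a-c/24)}$. Since $f_a\in U$, Step 2 gives $f_a\circ S=\zeta_a^{-3}f_a$. So $f_a$ is itself a unitary modular vector with one component. By (1) and $h-c/24>0$, the Lemma with $r=1$ gives $f_a=0$. ∎

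### Proof of Theorem 1

Let $m=\frac c{16}+\frac12$, so that $m=1$ for $c=8$ and $m=2$ for $c=24$. Suppose that $\mu_V^*\ge m$. We must show that $V$ is self-dual with the stated character, and that $\mu_V^*=m$.

A nonzero vector of lowest weight in $M^a$ is a Virasoro highest weight vector. Hence $h_a\ge m$ for all $a\ge1$. By Theorem 2, $V$ is self-dual with character $J$.

Since $V$ is self-contragredient, it has an invariant bilinear form with $(\mathbf 1,\mathbf 1)\ne0$. For $u\in V_1$ we have $L_1u\in V_0=\mathbb C\mathbf 1$ and $(L_1u,\mathbf 1)=(u,L_{-1}\mathbf 1)=0$, so $L_1u=0$. Every nonzero vector of $V_1$ is thus a highest weight vector. For $c=24$ this forces $V_1=0$, so $J=j-744$.

Finally, in both cases the only $L_k$ with $k>0$ that can act nontrivially on $V_m$ is $L_m:V_m\to\mathbb C\mathbf 1$. The character shows that $\dim V_m$ is $248$ or $196884$, so this map has a nonzero kernel. Hence $V_m$ contains a highest weight vector, and $\mu_V^*=m$. ∎

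## 4. A further consequence

The case $r=2$ of the Lemma gives the optimal bound in several other central charges.

**Corollary.** *Let $V$ be strongly rational and not self-dual, with $h_a>0$ for all $a\ge1$. Then $\mu_V^*\le (c+2)/12$.*

*Proof.* Let $h=\min_{a\ge1}h_a$, so that $\mu_V^*\le h$. We have $X\wedge X'=O(|q|^{h-c/12})$. The characters $\chi_0$ and $\chi_1$ have different leading exponents, so they are linearly independent. The Lemma with $r=2$ therefore forces $h-c/12\le1/6$. ∎

Self-dual algebras exist only when $8\mid c$ [H1]. So the Corollary applies to every unitary strongly rational $V$ with

$$
c=1,\ 2,\ \tfrac{14}5,\ 4,\ \tfrac{26}5,\ 6,\ 7.
$$

At these values it is attained by the level one affine algebras of types $A_1,A_2,G_2,D_4,F_4,E_6,E_7$. Their non-vacuum irreducible modules all have lowest weight $(c+2)/12<1$; see [BLS, Table 1]. Bae, Lee and Song [BLS] observed numerically that these theories saturate a closely related bound on the twist gap. For $c=2,4,7$, the exact values $\frac13,\frac12,\frac34$ replace the numerical bounds $0.59189$, $0.73523$, $0.93497$ of [H2, Table 3].

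*Scope of the method.* The magic function argument also applies to series with nonnegative coefficients that are invariant under $S$ alone, as is needed for general sphere packings. We make no claim about that setting. The characters of a vertex operator algebra carry a unitary action of the whole modular group, and using that action is what makes the proof short.
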